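\documentclass[preprint,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The Continuum Limit of Podolsky Electrodynamics in Thermodynamic Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonin and Pimentel wrote the thermodynamical generating functional of Podolsky electrodynamics as a formal path integral and evaluated it for free fields. We study the interacting integral in four dimensions, with no expansion in the charge and with a Pauli-Villars cutoff on the fermion loops as the only ultraviolet regulator. In a periodic box we find its threshold of convergence, and we determine its Green functions as the cutoff is removed, for every real bare charge $q_e$ such that $q_em_P$ stays bounded. The complete polarization tensor approaches the one-loop tensor, Landau's formula for the renormalized charge becomes exact, and the continuum limit is free. If $q_e$ is also bounded, we prove ultraviolet stability and the vanishing of the field that acts on the fermions, uniformly in the volume and down to zero temperature.
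\end{abstract}

\maketitle

\section{Introduction}

The partition function of an interacting gauge theory can be approached along a few different routes. The usual one is the loop expansion, supplemented at finite temperature by the sum of ring diagrams. It gives explicit formulas, but no control of the neglected terms when the cutoff is large. This is the weak point of the argument of Landau, Pomeranchuk, and Fradkin that vacuum polarization screens any bare charge completely \cite{Landau}. A second route is the lattice. There, L\"uscher has bounded the renormalized charge \cite{Luscher} and simulations support complete screening \cite{Lattice}. Still, we know of no proof of triviality for an electrodynamics in four dimensions, in contrast with the $\phi^4$ model \cite{ADC}. A third route is to integrate the fermions out and estimate their determinant \cite{Seiler}. For classical external fields, the Pauli-Villars vacuum energy has been constructed at zero \cite{GHLS} and at positive temperature \cite{Morellini}. Fry has studied the growth of the determinant in strong smooth fields, and has asked whether it can be integrated over the gauge field at all \cite{Fry}. The difficulty is that typical gauge fields are distributions, while arbitrarily strong fields must be controlled at the same time. In three dimensions Dimock has overcome it, proving ultraviolet stability in a finite volume \cite{Dimock}.

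Podolsky electrodynamics \cite{Podolsky}, or GQED$_4$, adds to Maxwell's action a higher-derivative term with a mass parameter $m_P$. In perturbation theory this makes the electron self-energy and the vertex finite, but not the one-loop vacuum polarization \cite{BPZ}. Bonin and Pimentel quantized the theory in thermodynamic equilibrium \cite{BP}. They obtained a path integral for the generating functional, the Dyson-Schwinger-Fradkin equations, the Ward-Fradkin-Takahashi identities, and the algebraic form of the polarization tensor. They evaluated the integral for $q_e=0$ and did not address its convergence. Later studies of the interacting plasma treat Debye screening at lowest order \cite{Debye} and thermodynamics at two loops \cite{TwoLoop}, and Ref.~\cite{Debye} records the exact evaluation of the partition function as an open problem.

Here we control the interacting integral itself. Let $\Lambda$ be the cutoff and $m_f$ the fermion mass, and put
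\begin{equation}
g^2=q_e^2m_P^2,\qquad
\frac1{q_R^2}=\frac1{q_e^2}+\frac1{6\pi^2}\left(\ln\frac{\Lambda}{m_f}-\frac34\right).
\label{landau}
\end{equation}
We prove three statements.

(i) In a periodic box of side $L$, with $g^2>0$, the integral converges if $m_P^2>-(2\pi/L)^2$ and is infinite if $m_P^2<-(2\pi/L)^2$. This rules out the counterterm that would keep $q_R$ fixed as $\Lambda\to\infty$.

(ii) Let the box be fixed, and let the real parameters $q_e$ and $m_P$ depend on $\Lambda$ in any way that keeps $g$ bounded. Then the generating functional is given by (\ref{Zfinal}) and (\ref{GFfinal}), and the complete Podolsky Green function by (\ref{Dfinal}), with errors $O((\ln\Lambda)^{-1/16})$. In particular $q_R$ is the true renormalized charge, and the theory is trivial.

(iii) If $q_e$ and $g$ are both bounded, the smeared field strength that acts on the fermions is $O((\ln\Lambda)^{-1/2})$ in the mean, uniformly in the volume and down to zero temperature.

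None of these statements requires weak coupling. The division into regions of small and large field is familiar from constructive field theory \cite{Dimock}, and the variational treatment of the integral is in the spirit of Barashkov and Gubinelli \cite{BG}. The main new ingredient is the lower bound (\ref{stab}) on the fermionic effective action, which holds for an arbitrarily strong field superposed on a rough one.

Section \ref{setup} defines the regularized functional, and section \ref{det} studies the fermion determinant. In section \ref{secstab} we prove the stability bound, from which section \ref{volume} derives (iii). Sections \ref{partition} and \ref{DSF} establish (i) and (ii). Section \ref{final} discusses the scope of the results.

\section{The regularized generating functional}\label{setup}

We work on the torus $\T$ with periods $(\beta,L,L,L)$ and volume $|\T|=\beta L^3$, where $\beta_0\le\beta\le L$ for a fixed $\beta_0>0$. We set $m_f=1$ and absorb the charge into the gauge field. The $L^2$ product is $(\cdot,\cdot)$, the field strength of $A$ is $F_A$, and $|F|^2=\frac12F_{\mu\nu}F_{\mu\nu}$. The letters $C$, $c$, and $d$ denote positive constants that may change from line to line. The exponents $d$ are universal, and $d^n$ in front of a functional denotes its $n$th derivative.

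\subsection{The fermion fields}

With Hermitian Dirac matrices, let
\begin{equation}
D_A=\gamma_\mu(-i\partial_\mu+a_\mu+A_\mu)
\end{equation}
act on periodic spinors, where $A$ has zero mean and $a$ is a real constant. The choice $a_0=\pi/\beta-i\mu_e$ describes anti-periodic fermions with a vanishing or imaginary chemical potential. The vector $a$ also carries the constant modes of the gauge field. We keep it fixed, and all our bounds are uniform in it.

The fermionic integral of \cite{BP} gives $\det(iD_A-1)\exp(\overline\eta,S_A\eta)$, with $S_A=(iD_A-1)^{-1}$. We replace the ratio of this determinant to the free one by $e^{-V_\Lambda(A)}$, where
\begin{gather}
V_\Lambda(A)=\int_1^\Lambda d\nu\,[T_\omega(A)-T_\omega(0)],\notag\\
T_\omega(A)=\Tr\left(1+\frac{D_A^2}{\omega^2}\right)^{-3},\qquad
d\nu=(1-\omega^{-2})^2\frac{d\omega}{\omega}.
\label{V}
\end{gather}
This is the gauge-invariant Pauli-Villars regularization with coincident regulator masses, because
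\begin{equation}
2\int_1^\Lambda\frac{d\nu}{(1+z/\omega^2)^3}
=\ln\frac{z+\Lambda^2}{z+1}-\frac{\Lambda^2-1}{z+\Lambda^2}-\frac{(\Lambda^2-1)^2}{2(z+\Lambda^2)^2}.
\label{PV}
\end{equation}

The trace $T_\omega$ is periodic in $a$. We write
\begin{equation}
T_\omega=\overline T_\omega+X_\omega ,
\end{equation}
where the bar denotes the average over $a$. This average turns the sum over the loop momentum into an integral, so $X_\omega$ is the thermal and finite-size part. We shall repeatedly use $(1+z)^{-3}=\frac12\int_0^\infty t^2e^{-t(1+z)}dt$. Together with Schwinger's second-order formula for the heat trace \cite{Schwinger}, it gives, for transverse fields,
\begin{equation}
d^2\overline T_\omega(0)[A,A']=(A,\pi_\omega A'),\qquad
\pi_\omega(k)=\frac{k^2}{\pi^2}\int_0^1\frac{s(1-s)\,ds}{[1+s(1-s)k^2/\omega^2]^3}.
\label{pi}
\end{equation}
We separate this vacuum polarization from the rest of the interaction:
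\begin{equation}
\Pi_\Lambda=\int_1^\Lambda d\nu\,\pi_\omega,\qquad
Q_\Lambda(A)=\tfrac12(A,\Pi_\Lambda A),\qquad R_\Lambda=V_\Lambda-Q_\Lambda .
\end{equation}
The index $\Lambda$ is dropped when no confusion can arise.

\subsection{The Podolsky field}

Since $V$ is gauge invariant, the longitudinal and ghost integrals are those of the free theory. We use the Landau gauge, from which the other covariant gauges differ by an independent Gaussian gauge transformation. With the sign that makes the Euclidean action positive, the transverse part of the Podolsky operator is
\begin{equation}
p(k)=\frac{k^2}{q_e^2}+\frac{k^4}{g^2}=\frac{k^2(k^2+m_P^2)}{g^2}.
\end{equation}
If $p(k)>0$ at all nonzero momenta of the box, let $\gamma_p$ be the Gaussian measure with covariance $1/p$ on real transverse fields of zero mean. The generating functional of \cite{BP} is then
\begin{equation}
Z_{GF}[J,\eta,\overline\eta]=Z_F\int d\gamma_p(A)\,e^{-V(A)+(J,A)+(\overline\eta,S_A\eta)},
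\label{ZGF}
\end{equation}
where $Z_F$ is the free partition function. We put $Z=Z_{GF}[0]$ and denote thermal averages by $\langle\cdot\rangle$. The source $J$ is a real transverse trigonometric polynomial of zero mean. No cutoff is placed on $A$.

Except in section \ref{threshold}, we assume that $\Lambda\ge4$ and that
\begin{equation}
p(k)\ge c_*(k^2+k^4)\qquad(k\ne0),
\label{H}
\end{equation}
with $c_*>0$ independent of $\Lambda$. In a fixed box this holds for every real $q_e$ if $g$ is bounded. If $q_e$ is bounded too, $c_*$ does not depend on the box. We write
\begin{gather}
\lambda=\ln\Lambda,\qquad\varepsilon=\lambda^{-1/16},\qquad P=p+\Pi_\Lambda,\notag\\
\|h\|_P^2=(h,Ph),\qquad b(h)^2=\|\nabla h\|_2^2+\|\nabla^2h\|_2^2 .
\end{gather}
By (\ref{pi}), $0\le\Pi_\Lambda\le C\lambda k^2$. The scales $\omega\ge\sqrt\Lambda$ give $\Pi_\Lambda\ge c\lambda k^2$ when $k^2\le\Lambda$, while $k^4\ge\lambda k^2$ otherwise. Thus
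\begin{equation}
P(k)\ge c\,(k^4+\lambda k^2).
\label{Plow}
\end{equation}
Let $W$ be the Gaussian field with covariance $1/P$, and let $\E$ be its expectation. Since $\pi_\omega\le C\omega^4/k^2$, the sum of $\Pi_\Lambda/p$ over the momenta converges, and
\begin{equation}
e^{-V}d\gamma_p=e^{-\Omega}\,e^{-R}d\gamma_P,\qquad
\Omega=\frac32\sum_{k\neq0}\ln\left(1+\frac{\Pi_\Lambda(k)}{p(k)}\right).
\label{ring}
\end{equation}
Here $\Omega$ is the sum of the vacuum ring diagrams.

\subsection{The Gaussian estimates}

For a distribution $B$ on $\T$ or $\mathbb R^4$, let $B_{\le j}$ be obtained with a smooth dyadic momentum cutoff that equals one for $|k|\le2^j$ and zero for $|k|\ge2^{j+1}$. We use the Besov norms
\begin{equation}
\|B\|_{(r)}=\sup_{j\ge0}2^{-j/4}\|B_{\le j}\|_{L^r},\qquad N(B)=\|B\|_{(\infty)} .
\end{equation}
Multiplication by a test function is bounded from $\|\cdot\|_{(\infty)}$, and from $\|\cdot\|_{(6)}$, to $\|\cdot\|_{(6)}$ \cite{BCD}. Let $\mathcal B$ be the completion of the smooth real fields on $\T$ in the norm $N$.

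A ball of radius $r$ about the origin contains at most $C|\T|(r^3+r^4)$ nonzero momenta. By (\ref{Plow}), uniformly in the box,
\begin{equation}
\E|W_{\le j}(x)|^2\le C\min(1+j,\ \varepsilon^22^{j/4}).
\label{var}
\end{equation}
Bernstein's inequality reads $\|W_{\le j}\|_\infty\le C2^{4j/r}\|W_{\le j}\|_r$. We take $r$ large and sum over $j$. In a fixed box this gives, for all $r\ge1$ and $\theta>0$,
\begin{equation}
\E N(W)^r\le C\varepsilon^r,\quad
\E N(W-W_{\le j})^r\le C2^{-jr/8},\quad
\E\|W_{\le j}\|_\infty^r\le C2^{\theta jr}.
\label{gauss}
\end{equation}
In particular $W\in\mathcal B$ almost surely. The Cauchy-Schwarz inequality and the momentum sums behind (\ref{var}) also give
\begin{equation}
N(h)\le C\varepsilon\|h\|_P,\qquad N(h)\le Cb(h)
\label{CM}
\end{equation}
for $h$ of zero mean.

Finally, we need the dual form of Talagrand's transportation inequality \cite{Talagrand}. Let $\Psi$ and $\Phi$ be continuous on $\mathcal B$, with $\Phi$ polynomially bounded. Then
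\begin{equation}
\Psi(W+h)-\tfrac12\|h\|_P^2\le\Phi(W)\ \text{ for all }W,h
\quad\Longrightarrow\quad\ln\E e^{\Psi}\le\E\Phi .
\label{tal}
\end{equation}
The hypothesis is needed only for smooth transverse fields of zero mean. Indeed, the finite-dimensional inequality applies to $W_{\le j}$, whose covariance is at most $1/P$, and Fatou's lemma allows $j\to\infty$.

\section{The fermion determinant in a rough field}\label{det}

\subsection{The resolvent}

On $\T$ or $\mathbb R^4$, put $K_E=(E^2+D_0^2)^{1/4}$ for $E\ge1$, and $K=K_1$. Let $\mathcal I_6$ be the Schatten class of order six, and let $\mathsf P_j$ project on the $j$th dyadic shell of $|D_0|$. For $i\le j$ we have $\mathsf P_iB\mathsf P_j=\mathsf P_iB_{\le j+1}\mathsf P_j$. The Kato-Seiler-Simon inequality, $\|f(x)f'(-i\partial)\|_{\mathcal I_6}\le C\|f\|_6\|f'\|_6$ \cite{Simon}, bounds the $\mathcal I_6$ norm of this operator by $C2^{2i/3}2^{j/4}\|B\|_{(6)}$. Summing over $i$ and $j$,
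\begin{equation}
\|K_E^{-1}BK_E^{-1}\|_{\mathcal I_6}\le C\|B\|_{(6)}\sum_j\frac{2^{11j/12}}{E+2^j}\le CE^{-1/12}\|B\|_{(6)} .
\label{vertex}
\end{equation}

Let $B$ be real and take $E=C(1+\|B\|_{(6)})^{12}$. The Neumann series for $G_E=(D_B+iE)^{-1}$ then converges, with $\|K_EG_EK_E\|\le2$. It defines $D_B$ as a self-adjoint form sum \cite{Nenciu}, which is the usual operator when $B$ is smooth. For $\omega\ge E$ the same series applies to $G_\omega$. For $1\le\omega\le E$ we use
\[
G_\omega=G_E+i(E-\omega)G_E^2-(E-\omega)^2G_EG_\omega G_E ,
\]
together with $\|G_\omega\|\le1$ and $\|KG_E\|,\|G_EK\|\le2E^{-1/2}$. In both cases
\begin{equation}
\|K(D_B\pm i\omega)^{-1}K\|\le C(1+\|B\|_{(6)})^{12}\qquad(\omega\ge1).
\label{res}
\end{equation}

Now, $T_\omega=\omega^6\Tr[(D_A+i\omega)^{-3}(D_A-i\omega)^{-3}]$. Its $n$th derivative is a sum of traces with $n+6$ resolvents, separated by vertices that are either the identity or a variation $\gamma\cdot B_i$. We attach $K$ to both sides of each resolvent and $K^{-1}$ to both sides of each vertex. There are at least six vertices, so H\"older's inequality gives, in a fixed box and for $n\le3$,
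\begin{equation}
|d^nT_\omega(A)[B_1,\dots,B_n]|\le C\omega^6(1+N(A))^d\prod_iN(B_i).
\label{dT}
\end{equation}
Hence $V$ is a smooth, polynomially bounded function on $\mathcal B$. It is bounded from below because $T_\omega\ge0$.

\subsection{The thermal part}

A function of period $\ell$ differs from its mean by at most $\ell^l$ times the supremum of its $l$th derivative. We apply this to each component of $a$ in turn. A derivative with respect to $a_\mu$ replaces a resolvent $G$ by $-G\gamma_\mu G$. Since $\|G\|\le1/\omega$ and $T_\omega=\omega^6\|G\|^6_{\mathcal I_6}$, we have $|\partial_a^lT_\omega|\le C\omega^{-l}T_\omega$. The case $l=1$ shows that $\sup_aT_\omega\le C\overline T_\omega$. The case $l=5$ then gives
\begin{equation}
|X_\omega(A)|\le C_0\,\omega^{-5}\,\overline T_\omega(A),
\label{wind1}
\end{equation}
where $C_0$ depends only on $\beta_0$.

We can treat the traces in (\ref{dT}) in the same way. By (\ref{res}), $\|K(\partial_a^lG)K\|\le C(1+N(A))^{24}\omega^{1-l}$. For $n\le3$ there are at most nine resolvents, so sixteen derivatives give, in a fixed box,
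\begin{equation}
|d^nX_\omega(A)[B_1,\dots,B_n]|\le C\omega^{-1}(1+N(A))^d\prod_iN(B_i).
\label{wind2}
\end{equation}

\subsection{The local density}

Let $B$ be a smooth real field of polynomial growth on $\mathbb R^4$, and set $a=0$. Then $D_B$ is essentially self-adjoint on test spinors \cite{Chernoff}. Fix a test function $\rho\ge0$ of unit integral and define
\begin{equation}
\tau_x(B)=\Tr\left[\rho(\cdot-x)(1+D_B^2)^{-3}\right]\ge0 .
\end{equation}
This density is gauge invariant. By charge conjugation it is even in $B$. For a smooth field $A$ on $\T$, put $\widetilde A(z)=\omega^{-1}A(z/\omega)$. The Bloch decomposition of the periodic operator $D_{\widetilde A}$ gives
\begin{equation}
\overline T_\omega(A)=\int_{\omega\T}\tau_x(\widetilde A)\,dx .
\label{bloch}
\end{equation}

Choose test functions $\chi$ and $\zeta$ such that the translates of $\chi^3$ by $\mathbb Z^4$ add up to one and $\zeta=1$ near the support of $\chi$. Let $\chi_y$ and $\zeta_y$ be their translates by $x+y$. With $\langle y\rangle=(1+y^2)^{1/2}$, define
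\begin{equation}
|B|_x=\sup_{y\in\mathbb Z^4}\langle y\rangle^{-5}\|\zeta_yB\|_{(6)} .
\end{equation}

Write $G=(D_B\pm i)^{-1}$, $G_y=(D_{\zeta_yB}\pm i)^{-1}$, and $c_y=-i\gamma\cdot\partial\chi_y$. The geometric resolvent identity, used on both sides, reads
\begin{equation}
\chi_yG\chi_z=G_y\chi_y\chi_z+G_yc_y\chi_zG_z-G_yc_yGc_zG_z .
\end{equation}
The first two terms vanish unless $|y-z|\le C$. For the third, conjugation by $e^\phi$ with $|\partial\phi|\le\frac12$ changes $D_B$ by an operator of norm at most $\frac12$. Hence $\|c_yGc_z\|\le Ce^{-|y-z|/2}$ for every real $B$, which is the Combes-Thomas estimate \cite{CT}. Applying (\ref{res}) to $G_y$ and $G_z$, we get
\begin{equation}
\|K\chi_yG\chi_zK\|\le C(1+|B|_x)^{24}\langle y\rangle^{60}\langle z\rangle^{60}e^{-|y-z|/2}.
\end{equation}

We now repeat the proof of (\ref{dT}), writing each vertex $v$ as $\sum_y\chi_y(\chi_yv)\chi_y$. By (\ref{vertex}), $\|K^{-1}\chi_yvK^{-1}\|_{\mathcal I_6}\le C\langle y\rangle^5|v|_x$. The vertex $\rho$ keeps one of the points $y$ in a bounded set, and the exponential decay makes the other sums converge. The same expansion bounds the Taylor remainders. Thus, with universal constants,
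\begin{equation}
|d^n\tau_x(B)[B_1,\dots,B_n]|\le C(1+|B|_x)^d\prod_i|B_i|_x\qquad(0\le n\le4).
\label{dtau}
\end{equation}

We also need the density in a constant field $F$, whose eigenvalues we call $\pm iF_1$ and $\pm iF_2$. If $\xi$ is a linear potential for $F$, Schwinger's exact heat kernel \cite{Schwinger} gives
\begin{equation}
\tau_x(\xi)-\tau_x(0)=\frac1{8\pi^2}\int_0^\infty e^{-t}\left[(tF_1\coth tF_1)(tF_2\coth tF_2)-1\right]dt .
\end{equation}
Since $u\coth u-1\ge c\min(u^2,1)$, for every $\kappa\ge1$ there is $c_\kappa\in(0,1]$ such that
\begin{equation}
\tau_x(\xi)-\tau_x(0)\ge3c_\kappa|F|^2\qquad\text{if }|F|\le\kappa .
\label{EH}
\end{equation}

\section{The stability bound}\label{secstab}

In this section $W$ and $h$ are arbitrary smooth transverse fields of zero mean, and $b=b(h)$. No constant depends on the box or on $\Lambda\ge1$. Our aim is a lower bound on
\begin{equation}
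R(W+h)-R(W)+Q(h)=\int_1^\Lambda d\nu\left[T_\omega(W+h)-T_\omega(W)-(W,\pi_\omega h)\right].
\label{target}
\end{equation}

\subsection{The local variables}

At the scale $\omega$ we measure $W$ by
\begin{equation}
w_x=|\widetilde W|_x,\qquad n_x=1+\omega^{3/4}w_x,\qquad
U(W)=\int_1^\infty\frac{d\omega}{\omega}\,\omega^{-9/2}\int_{\omega\T}n_x^d\,dx ,
\end{equation}
with $d$ large enough for the estimates below. Scaling gives $w_x\le C\omega^{-3/4}N(W)$. So $U$ extends continuously to $\mathcal B$, and
\begin{equation}
|\T|\le U(W)\le C|\T|(1+N(W))^d .
\label{Ubound}
\end{equation}

We split $h$ locally into a constant field and a remainder. Let $\ell_x$ be the affine field with the same mean and the same mean gradient as $\widetilde h$ on the unit ball about $x$. Let $\xi_x$ be the linear potential, vanishing at $x$, whose gradient is the antisymmetric part of $\nabla\ell_x$. Then $\widetilde h$ is gauge equivalent to
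\begin{equation}
h_x=\xi_x+v_x,\qquad v_x=\widetilde h-\ell_x .
\end{equation}
Let $f_x$ be the modulus of the field strength of $\xi_x$, and put
\begin{equation}
o_x^2=\int_{\mathbb R^4}\langle z-x\rangle^{-6}|\nabla^2\widetilde h(z)|^2dz,\qquad s_x=f_x+o_x .
\end{equation}
The Sobolev-Poincar\'e inequality, iterated over dyadic balls, gives $\|v_x\|_{L^6}\le Cr^2\|\nabla^2\widetilde h\|_{L^2}$ on the ball of radius $r\ge1$ about $x$. The right side is at most $Cr^5o_x$. Therefore
\begin{equation}
|\xi_x|_x\le Cf_x,\quad|v_x|_x\le Co_x,\quad
\int_{\omega\T}s_x^2\,dx\le Cb^2,\quad\int_{\omega\T}o_x^2\,dx\le\frac{Cb^2}{\omega^2}.
\label{fo}
\end{equation}

We need two more facts about $f_x$. We have $f_x=\omega^{-2}|F^{\omega}(x/\omega)|$, where $F^\omega$ is the average of $F_h$ over balls of radius $1/\omega$. First, $|F^\omega|$ is bounded by the Hardy-Littlewood maximal function $F^*$ of $|F_h|$. Hence
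\begin{equation}
\int_1^\infty\frac{d\omega}{\omega}\left|\{x\in\omega\T:f_x>\kappa\}\right|
\le\int_\T\int_0^{\sqrt{F^*/\kappa}}\omega^3d\omega
=\frac{\|F^*\|_2^2}{4\kappa^2}\le\frac{Cb^2}{\kappa^2}.
\label{maximal}
\end{equation}
Second, $\|F^\omega-F_h\|_2\le Cb/\omega$, so that
\begin{equation}
\int_{\omega\T}\min(f_x^2,\omega^{-4})\,dx\ge\frac12m(h)-\frac{Cb^2}{\omega^2},\qquad
m(h)\equiv\int_\T\min(|F_h|^2,1).
\label{mh}
\end{equation}

\subsection{The small and large fields}

By (\ref{wind1}), (\ref{bloch}), and gauge invariance, the square bracket in (\ref{target}) is at least $\int_{\omega\T}I_x\,dx$, where
\begin{equation}
I_x=(1-C_0\omega^{-5})_+\,\tau_x(\widetilde W+h_x)-(1+C_0\omega^{-5})\,\tau_x(\widetilde W)-d^2\tau_x(0)[\widetilde W,h_x].
\end{equation}
From here on we omit the index $x$. The first term is nonnegative however large $h$ is. Thus (\ref{dtau}) gives, at every point,
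\begin{equation}
I\ge-C(1+w)^d-Cws .
\label{crude}
\end{equation}
Fix $\kappa\ge1$ and consider three cases.

\emph{The rough field is large:} $n>\omega^{1/2}$. We use $Cws\le\omega^{-1/4}s^2+C\omega^{1/4}w^2$ in (\ref{crude}). Any power of $\omega$ is now bounded by a power of $n$, so $I\ge-\omega^{-1/4}s^2-C\omega^{-9/2}n^d$.

\emph{The field $h$ is large:} $n\le\omega^{1/2}$, and $f>\kappa$ or $o>1$. Now $w\le\omega^{-1/4}$ and $s\ge1$. So (\ref{crude}) gives $I\ge-C\mathbf 1_{f>\kappa}-Co^2-C\omega^{-1/4}s^2$, with $C$ independent of $\kappa$.

\emph{Both fields are moderate:} $n\le\omega^{1/2}$, $f\le\kappa$, and $o\le1$. Up to an error $C_\kappa\omega^{-5}$, the quantity $I$ equals
\begin{equation}
\tau(h_x)-\tau(0)+\int_0^1\!\!\int_0^1\left(d^2\tau(t\widetilde W+t'h_x)-d^2\tau(0)\right)[\widetilde W,h_x]\,dt\,dt'.
\end{equation}
Since $\tau$ is even, $d\tau(0)$ and $d^3\tau(0)$ vanish. By (\ref{dtau}), the double integral is at most $C_\kappa ws(w+s)^2\le C_\kappa(w^3s+ws^2)$ in modulus. By (\ref{dtau}) and (\ref{EH}),
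\[
\tau(h_x)-\tau(0)\ge3c_\kappa f^2-C_\kappa(f+o)\,o\ge2c_\kappa f^2-C_\kappa o^2 .
\]
Finally, $C_\kappa w^3s\le c_\kappa f^2+o^2+C'_\kappa w^6$, while $w^6\le\omega^{-9/2}n^6$ and $w\le\omega^{-1/4}$.

In all three cases we have obtained
\begin{equation}
I\ge c_\kappa\min(f^2,\omega^{-4})-C\,\mathbf 1_{f>\kappa}-C_\kappa\left(o^2+\omega^{-1/4}s^2+\omega^{-9/2}n^d\right).
\label{cell}
\end{equation}
In the first two cases the positive term, which is at most one, has been absorbed in the errors.

Let $M\ge2$. We integrate (\ref{cell}) over $x$ and over $M\le\omega\le\Lambda$, using (\ref{fo}), (\ref{maximal}), and (\ref{mh}). These scales contribute at least
\[
\frac{c_\kappa}{4}(\lambda-\ln M)_+\,m(h)-\left(C\kappa^{-2}+C_\kappa M^{-1/4}\right)b^2-C_\kappa U(W).
\]
Given $\delta>0$, we choose first $\kappa$ and then $M$ so that the coefficient of $b^2$ is below $\delta/2$. For $\omega\le M$ we use (\ref{crude}) with $Cws\le\theta s^2+C^2w^2/\theta$, where $\theta$ is a small multiple of $\delta/\ln M$. These scales contribute at least $-\delta b^2/2-C_\delta U(W)$. Since $m(h)\le|\T|\le U(W)$, we have proved the \emph{stability bound}: for every $\delta>0$,
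\begin{equation}
R_\Lambda(W+h)-R_\Lambda(W)+Q_\Lambda(h)\ge c_\delta\lambda\,m(h)-\delta\,b(h)^2-C_\delta U(W).
\label{stab}
\end{equation}
Because $\delta$ is arbitrary, no condition on the size of the coupling will be needed.

\section{The screening of the charge in an arbitrary volume}\label{volume}

In this section the constants depend only on $\beta_0$ and $c_*$. We first bound $\E U$.

The variable $(\zeta_y\widetilde W)_{\le j}(z)$ is the Gaussian field $\widetilde W$ smeared with a test function. For every $l$, the Fourier transform of that function is bounded by $C_l\langle z-x-y\rangle^{-l}\langle2^{-j}k\rangle^{-l}$. By (\ref{var}) and scaling, the spectral measure of $\widetilde W$ gives a mass at most $C\omega^{-2}(1+j+\ln\omega)$ to the ball of radius $2^j$. The variance of our variable is therefore at most
\[
C\langle z-x-y\rangle^{-2l}\,\omega^{-2}(1+j+\ln\omega).
\]
We take Gaussian moments, integrate over $z$, and bound the suprema over $j$ and $y$ by sums. The result is $\E w_x^r\le C_r\omega^{-r}(1+\ln\omega)^{r/2}$. All moments of $n_x$ are thus bounded, and
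\begin{equation}
\E U\le C|\T| .
\label{EU}
\end{equation}

Now take $\delta=c_*/4$ in (\ref{stab}). Since $\frac12\|h\|_P^2=\frac12(h,ph)+Q(h)$, assumption (\ref{H}) gives
\begin{equation}
-R(W+h)-\tfrac12\|h\|_P^2\le-R(W)-c\lambda\,m(h)-\tfrac14c_*b^2+CU(W).
\label{stab2}
\end{equation}
Jensen's inequality, (\ref{tal}), and (\ref{EU}) yield the \emph{ultraviolet stability} of GQED$_4$:
\begin{equation}
0\le\ln\frac{Z}{Z_F}+\Omega+\E R\le C|\T| .
\label{UV}
\end{equation}

The term $\lambda m(h)$ contains more information. Let $\varphi$ be a smooth function on $\T$ with $\|\varphi\|_1+\|\varphi\|_2\le1$. The pointwise inequality $2\sqrt\lambda|F|\le\lambda\min(|F|^2,1)+1+|F|^2$ implies
\[
2\sqrt\lambda\,\|\varphi*F_h\|_1\le\lambda m(h)+|\T|+b^2 .
\]
So, by (\ref{stab2}), for a small constant $\theta>0$ we may apply (\ref{tal}) with
\[
\Psi=-R+\theta\sqrt\lambda\,\|\varphi*F\|_1,\qquad\Phi=\Psi+CU .
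\]
By (\ref{Plow}), $\E|\varphi*F_W(0)|^2\le C/\lambda$. Hence $\E\Phi\le-\E R+C|\T|$. Dividing by $\E e^{-R}\ge e^{-\E R}$, we obtain
\[
\left\langle\exp\left(\theta\sqrt\lambda\,\|\varphi*F_A\|_1\right)\right\rangle\le e^{C|\T|}.
\]
Jensen's inequality and translation invariance now cancel the volume:
\begin{equation}
\Big\langle\Big|\int_\T\varphi\,F_A\Big|\Big\rangle\le\frac{C}{\sqrt{\ln\Lambda}}\left(\|\varphi\|_1+\|\varphi\|_2\right).
\label{zero}
\end{equation}
This is statement (iii). Recall that $F_A$ includes the charge, so it is the field that acts on the fermions. It vanishes as $\Lambda\to\infty$ even if the thermodynamic limit, or the limit of zero temperature, is taken first.

\section{The partition function}\label{partition}

From now on the box is fixed, and the constants may depend on it.

\subsection{The threshold of convergence}\label{threshold}

Fix $\Lambda$ and $g^2>0$, and let $k_1=2\pi/L$ be the smallest nonzero momentum. We allow $m_P^2$ and $q_e^2$ to be negative, as a charge counterterm would require.

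If $m_P^2>-k_1^2$, then $p(k)>0$ for all $k\neq0$. We know that $V$ is finite and bounded from below, and $\|S_A\|\le1$. Therefore $Z/Z_F$ is finite and positive, and all the Green functions generated by (\ref{ZGF}) exist.

If $m_P^2<-k_1^2$, finitely many modes have $p(k)\le0$, and they must be integrated with Lebesgue measure. Equivalently, we choose a positive $p'$ that differs from $p$ only on those modes and consider
\[
Z'=\int d\gamma_{p'}\,e^{\frac12(A,(p'-p)A)-V(A)} .
\]
In this subsection $\E$ refers to $\gamma_{p'}$, for which (\ref{gauss}) holds with $\varepsilon$ replaced by one. Let $h_2=\cos k_1x_1$ be the only nonzero component of $h$. We shift the field by $\sigma h$, with $\sigma\ge1$, and apply Jensen's inequality:
\begin{equation}
\ln Z'\ge\tfrac12\sigma^2|p(k_1)|\,\|h\|_2^2-\E V(W+\sigma h)-C .
\label{shift}
\end{equation}

To estimate $V$, we note that
\[
D_{\sigma h}^2=D_\perp^2+(-i\partial_0+a_0)^2+(-i\partial_3+a_3)^2 .
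\]
Here $D_\perp^2$ is a magnetic Laplacian in the variables $x_1,x_2$ plus a spin term of norm at most $C\sigma$. The diamagnetic inequality gives $\Tr e^{-tD_\perp^2}\le C/t$ for $t\le1/\sigma$. This trace decreases with $t$, so it is at most $C(\sigma+1/t)$ for all $t$. The other two directions contribute a factor $C(1+1/t)$. Hence
\begin{equation}
T_E(\sigma h)\le CE^2(\sigma+E^2)\qquad(E\ge1).
\end{equation}
Choose $2^j$ of order $\sigma^{8d}$, with the exponent $d$ of (\ref{dT}), and put $E=\Lambda+2\|\gamma\cdot W_{\le j}\|_\infty$. For $\omega\le\Lambda$, monotonicity in $\omega$ and the Neumann series give
\[
T_\omega(\sigma h+W_{\le j})\le T_E(\sigma h+W_{\le j})\le2^6\,T_E(\sigma h).
\]
By (\ref{gauss}), the mean of the right side is $O(\sigma^{3/2})$. By (\ref{dT}) and (\ref{gauss}), restoring $W-W_{\le j}$ changes the mean of $T_\omega$ by $O(\sigma^d2^{-j/8})=O(1)$. So $\E V(W+\sigma h)\le C\sigma^{3/2}$, and letting $\sigma\to\infty$ in (\ref{shift}) shows that $Z'=\infty$.

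This proves statement (i). In terms of the parameters (\ref{landau}), \emph{the integral converges if}
\begin{equation}
\ln\Lambda<\frac34+6\pi^2\left(\frac1{q_R^2}+\frac{k_1^2}{g^2}\right),
\label{maxcut}
\end{equation}
\emph{and is infinite if the opposite strict inequality holds.}

\subsection{The removal of the cutoff}

We return to assumption (\ref{H}). Let $A$, $h$, and $h'$ be smooth, transverse, and of zero mean. We first bound the derivatives of $R$.

The contribution of the scale $\omega$ to $dR(A)[h]$ is
\[
\int_{\omega\T}\left(d\tau_x(\widetilde A)[h_x]-d^2\tau_x(0)[\widetilde A,h_x]\right)dx+dX_\omega(A)[h].
\]
By (\ref{dtau}) and evenness, the integrand is at most $C(1+w_x)^dw_x^3s_x$, where now $w_x=|\widetilde A|_x\le C\omega^{-3/4}N(A)$. By (\ref{fo}), $\int s_x\,dx\le C\omega^2b(h)$. So the integral decays like $\omega^{-1/4}$. For the last term, translation invariance gives $dX_\omega(0)[h]=0$, and we use (\ref{wind2}) with $n=2$. Altogether, for $1\le\Lambda'\le\Lambda$,
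\begin{equation}
|d(R_\Lambda-R_{\Lambda'})(A)[h]|\le C\Lambda'^{-1/4}N(A)(1+N(A))^d\,b(h).
\label{dR}
\end{equation}
Note that $R_1=0$. For the second derivative, the integrand is at most $C(1+w_x)^dw_x^2s_xs'_x$, and we use (\ref{wind2}) with $n=3$:
\begin{equation}
|(d^2R(A)-d^2R(0))[h,h']|\le CN(A)(1+N(A))^d\,b(h)\,b(h').
\label{d2R}
\end{equation}
Both bounds extend by continuity to transverse $A\in\mathcal B$.

Next we sharpen (\ref{stab2}). Write $N=N(W)$, $b=b(h)$, $t=\|h\|_P$, and $\sigma^2=(h,ph)\ge c_*b^2$, and let
\[
Y=R(W)-R(W+h)-\tfrac12t^2 .
\]
Put $\Lambda'=(2+N+b)^{d_1}$. By (\ref{dR}) and (\ref{CM}), if $d_1$ is large, the scales above $\Lambda'$ change $Y$ by at most $C$. There are two cases.

Suppose that $\Lambda'\le\sqrt\Lambda$. The function $(1-\omega^{-2})^2\pi_\omega$ increases with $\omega$, so $Q_{\Lambda'}\le\frac12Q_\Lambda$. We apply (\ref{stab}) at the cutoff $\Lambda'$, with $\delta=c_*/4$, and use (\ref{Ubound}). This gives $Y\le-\frac14t^2+C(1+N)^d$.

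Suppose instead that $\Lambda'>\sqrt\Lambda$. Then (\ref{stab}) at the cutoff $\Lambda$ gives $Y\le-\frac14\sigma^2+C(1+N)^d$. Moreover $\lambda\le C\ln(2+N+b)$ and $t^2\le C\lambda\sigma^2$, so that $t^{3/2}\le C(1+N+\sigma)^2$.

In either case,
\begin{equation}
R(W)-R(W+h)-\tfrac12\|h\|_P^2\le-c\,\|h\|_P^{3/2}+C(1+N(W))^d .
\label{coercive}
\end{equation}

We can now evaluate the integral. Put $u=P^{-1}J$, and suppose that $\|u\|_P^2=(J,P^{-1}J)$ is bounded by a fixed constant. A Gaussian shift gives
\begin{equation}
\E\,e^{(J,W)-R(W)}=e^{\frac12(J,P^{-1}J)}\,\E\,e^{-R(W+u)} .
\label{gshift}
\end{equation}
By Jensen's inequality, (\ref{dR}), (\ref{gauss}), and (\ref{CM}), the logarithm of the last factor is at least $-\E R-C\varepsilon$.

For an upper bound we use (\ref{tal}) with $\Psi=-R(\cdot+u)$. We must then bound
\[
R(W)-R(W+h)-\tfrac12\|h-u\|_P^2
\]
over all $h$. By (\ref{coercive}), this quantity is negative unless $\|h\|_P\le C(1+N)^d$. For the remaining $h$, we have $N(h)\le C\varepsilon(1+N)^d$ by (\ref{CM}). So (\ref{dR}) bounds the quantity by $C(N+\varepsilon)(1+N)^d$, whose mean is $O(\varepsilon)$ by (\ref{gauss}). The two bounds agree:
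\begin{equation}
\ln\E\,e^{-R(W+u)}=-\E R+O(\varepsilon).
\label{match}
\end{equation}

Let $\overline R$ be the average of $R$ over $a$. By (\ref{wind2}), $|R-\overline R|\le CN(1+N)^d$. Hence $\E R=\E\overline R+O(\varepsilon)$. From (\ref{ring}), \emph{the partition function of the interacting theory is}
\begin{equation}
Z=Z_F\,e^{-\Omega-\E\overline R}\,\left[1+O(\varepsilon)\right].
\label{Zfinal}
\end{equation}
The exponent does not depend on $a$. Thus the dependence on the chemical potential is asymptotically that of free fermions, and the formula may be integrated over the constant modes.

The relative entropy of $\gamma_P$ with respect to the interacting measure is $\E R+\ln\E e^{-R}=O(\varepsilon)$. By Pinsker's inequality, the two measures are within $O(\varepsilon^{1/2})$ in total variation. In this sense the ring approximation becomes exact.

To include the fermionic sources, we apply (\ref{tal}) once more, now with $\Psi=-R+N/\varepsilon$. By (\ref{CM}) and (\ref{coercive}), we may take $\Phi=\Psi+C(1+N)^d$. Hence $\langle e^{N(A)/\varepsilon}\rangle\le C$, and
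\begin{equation}
\langle N(A)^r\rangle\le C_r\,\varepsilon^r .
\label{moments}
\end{equation}
The resolvent identity, (\ref{vertex}), and (\ref{res}) give $\|S_A-S_0\|\le CN(A)(1+N(A))^{12}$. We combine this with (\ref{moments}) and the Cauchy-Schwarz inequality, using (\ref{gshift}) and (\ref{match}) for $J$ and for $2J$. For square-integrable fermionic sources, and at each order in them, \emph{the generating functional is}
\begin{equation}
\frac{Z_{GF}[J,\eta,\overline\eta]}{Z}=\exp\left[\tfrac12(J,P^{-1}J)+(\overline\eta,S_0\eta)\right]+O(\varepsilon).
\label{GFfinal}
\end{equation}

\section{The Dyson-Schwinger-Fradkin equation and the polarization tensor}\label{DSF}

Since $P$ grows like $\ln\Lambda$, formula (\ref{GFfinal}) does not resolve the finite, temperature-dependent part of the polarization. We obtain that part from the Dyson-Schwinger-Fradkin equation.

Let $\mathcal D$ be the connected two-point function of $A$. By translation invariance, it is a matrix $\mathcal D(k)$ on the three directions orthogonal to $k$. We differentiate the logarithm of (\ref{gshift}) twice with respect to $J$. This is legitimate because $V$ is bounded from below and its derivatives are polynomially bounded. We find
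\begin{gather}
\mathcal D=P^{-1}-P^{-1}\,\Xi\,P^{-1},\notag\\
\Xi[h,h']=\left\langle d^2R[h,h']\right\rangle-\left\langle dR[h]\,dR[h']\right\rangle+\left\langle dR[h]\right\rangle\left\langle dR[h']\right\rangle .
\label{DS}
\end{gather}
By (\ref{dR}), (\ref{d2R}), and (\ref{moments}), at each fixed momentum $\Xi=d^2R(0)+O(\varepsilon)$. By (\ref{wind2}),
\begin{equation}
d^2R(0)=\Theta+O(\Lambda^{-1}),\qquad\Theta\equiv\int_1^\infty d\nu\,d^2X_\omega(0).
\end{equation}
The tensor $\Theta(k)$ is the usual thermal and finite-size part of the one-loop polarization, namely the sum over the fermionic loop momenta minus the corresponding integral. It depends neither on $\Lambda$ nor on the couplings.

Since $\Xi(k)$ is bounded and $P(k)^{-1}=O(1/\lambda)$, inverting (\ref{DS}) gives $\mathcal D^{-1}=P+\Xi+O(1/\lambda)$. The complete polarization tensor $\Pi=\mathcal D^{-1}-p$ is therefore
\begin{equation}
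\Pi(k)=\Pi_\Lambda(k)+\Theta(k)+O(\varepsilon).
\label{Pifinal}
\end{equation}
That is, \emph{the complete tensor and the one-loop tensor differ by a quantity that vanishes with the removal of the cutoff.} This holds at every nonzero momentum of the box, including the static ones.

From (\ref{PV}) and (\ref{pi}), at fixed $k$,
\[
\Pi_\Lambda(k)=\frac{k^2}{6\pi^2}\left(\lambda-\frac34\right)-\frac{k^2}{2\pi^2}\int_0^1s(1-s)\ln[1+s(1-s)k^2]\,ds+O(\Lambda^{-2}).
\]
With the definition (\ref{landau}), \emph{the complete Podolsky Green function is given by}
\begin{equation}
\mathcal D^{-1}(k)=\frac{k^2}{q_R^2}+\frac{k^4}{g^2}-\frac{k^2}{2\pi^2}\int_0^1s(1-s)\ln[1+s(1-s)k^2]\,ds+\Theta(k)+O(\varepsilon).
\label{Dfinal}
\end{equation}
So Landau's relation between the bare and the renormalized charge holds with an additive error that tends to zero. The combination $g$ is not renormalized, and the renormalized Podolsky mass is $m_R=g/q_R$.

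For a real bare charge, (\ref{landau}) gives $q_R^2\le6\pi^2/(\lambda-\frac34)$. The renormalized field is $A/q_R$, whose source $J/q_R$ is admissible in (\ref{GFfinal}). Moreover,
\[
q_R^2P(k)=k^2\left(1+\frac{k^2}{m_R^2}\right)+O(q_R^2).
\]
Consequently, \emph{whenever $m_R$ has a limit in $(0,\infty]$, the continuum limit exists and consists of free fermions and a free Podolsky field with the limiting mass.} If the bare parameters are held fixed, then $m_R\to\infty$ and the limit is the free Maxwell field. This completes the proof of statement (ii).

\section{Final remarks}\label{final}

We have given a nonperturbative meaning to the path integral of \cite{BP} and followed it to the continuum limit. The Podolsky term makes the gauge field regular enough for the fermion determinant to be controlled. It does not, however, protect the charge from screening. With a real bare charge and bounded $g=q_Rm_R$, the limit is free. If one tries instead to hold $q_R$ and $g$ fixed, the integral becomes infinite beyond the cutoff (\ref{maxcut}). For Podolsky's action with a Pauli-Villars regulator, this also answers Fry's question on the integrability of the determinant. These conclusions do not affect the use of GQED$_4$ as an effective theory below that cutoff.

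The estimates on the interacting measure used the gauge action only through (\ref{H}). Therefore (\ref{UV}), (\ref{zero}), (\ref{Zfinal}), (\ref{GFfinal}), and (\ref{Pifinal}) hold for any quadratic gauge action that obeys this inequality, including those with more derivatives.

The results have definite limits. The asymptotic formulas are proved in a fixed box, and only (\ref{UV}) and (\ref{zero}) are uniform in the volume. The fermion mass is fixed and positive, and the chemical potential is zero or imaginary. The Gaussian average $\E\overline R$ in (\ref{Zfinal}) drops out of all Green functions, but we have not extracted its dependence on $\beta$ and $L$. We have not treated bare parameters that lie at, or tend to, the threshold of convergence. Nor have we treated $g\to\infty$, so nothing here proves the triviality of Maxwell's QED$_4$. The exponent $1/16$ is not claimed to be optimal.

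A natural next step is to localize the argument of section \ref{partition}, so as to obtain (\ref{Dfinal}) in the thermodynamic limit. Another is to track how the constants depend on $g$, which would show how fast the Podolsky mass may be sent to infinity together with the cutoff.

\begin{thebibliography}{99}

\bibitem{Landau} L. D. Landau and I. Ya. Pomeranchuk, Dokl. Akad. Nauk SSSR \textbf{102}, 489 (1955); E. S. Fradkin, Zh. Eksp. Teor. Fiz. \textbf{28}, 750 (1955).

\bibitem{Luscher} M. L\"uscher, Nucl. Phys. B \textbf{341}, 341 (1990).

\bibitem{Lattice} M. G\"ockeler \textit{et al.}, Phys. Rev. Lett. \textbf{80}, 4119 (1998); S. Kim, J. B. Kogut, and M.-P. Lombardo, Phys. Lett. B \textbf{502}, 345 (2001).

\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Ann. Math. \textbf{194}, 163 (2021).

\bibitem{Seiler} E. Seiler, \textit{Gauge Theories as a Problem of Constructive Quantum Field Theory and Statistical Mechanics} (Springer, 1982).

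\bibitem{GHLS} P. Gravejat, C. Hainzl, M. Lewin, and \'E. S\'er\'e, arXiv:1204.2893; P. Gravejat, M. Lewin, and \'E. S\'er\'e, arXiv:1602.04047.

\bibitem{Morellini} U. Morellini, arXiv:2404.12733; W. Borrelli and U. Morellini, arXiv:2601.16743.

\bibitem{Fry} M. P. Fry, arXiv:1108.4345; arXiv:1504.03117; arXiv:2002.05385.

\bibitem{Dimock} J. Dimock, arXiv:1512.04373; arXiv:1712.10029; \textit{Ultraviolet stability for QED in $d=3$}, Ann. Henri Poincar\'e \textbf{23}, 2113 (2022). These works build on Balaban's renormalization group.

\bibitem{Podolsky} B. Podolsky, Phys. Rev. \textbf{62}, 68 (1942).

\bibitem{BPZ} R. Bufalo, B. M. Pimentel, and G. E. R. Zambrano, Phys. Rev. D \textbf{83}, 045007 (2011); \textbf{86}, 125023 (2012).

\bibitem{BP} C. A. Bonin and B. M. Pimentel, \textit{The Matsubara-Fradkin Thermodynamical Quantization of Podolsky Electrodynamics}, arXiv:1105.3920.

\bibitem{Debye} C. A. Bonin, G. B. de Gracia, A. A. Nogueira, and B. M. Pimentel, arXiv:1909.04731.

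\bibitem{TwoLoop} \textit{Thermal effective Lagrangian of generalized electrodynamics in static gravitational fields}, arXiv:1412.2209; P. Singh and P. Kumar, arXiv:2508.01665.

\bibitem{BG} N. Barashkov and M. Gubinelli, Duke Math. J. \textbf{169}, 3339 (2020).

\bibitem{Schwinger} J. Schwinger, Phys. Rev. \textbf{82}, 664 (1951).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations} (Springer, 2011), Chap. 2.

\bibitem{Talagrand} M. Talagrand, Geom. Funct. Anal. \textbf{6}, 587 (1996); S. G. Bobkov and F. G\"otze, J. Funct. Anal. \textbf{163}, 1 (1999).

\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005), Theorem 4.1.

\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. \textbf{48}, 235 (1976).

\bibitem{Chernoff} P. R. Chernoff, J. Funct. Anal. \textbf{12}, 401 (1973).

\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).

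\end{thebibliography}

\end{document}
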